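# Exponentially large thermal rectification and negative differential thermal conductance in harmonic chains with strong nonlinear system-bath coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonic chain coupled quadratically to one heat bath and linearly to another, a model introduced by Ming, Li and Ding. We derive the steady heat current rigorously at weak and at strong damping, for every chain length, every ratio of linear to nonlinear coupling, and any two bath temperatures. At strong damping $\Lambda$ the current does not follow the usual $1/\Lambda$ law. It is asymptotic to $A_N(\Lambda T_L)^{-3/4}e^{-E/T_L}(T_L-T_R)$, with $A_N$ and $E$ explicit. The activation energy $E$ is set by the coupling constants, although the chain has no potential barrier. Consequently, the rectification ratio can be made arbitrarily large at any two fixed, unequal temperatures. Negative differential thermal conductance also occurs at strong damping, where it had not been found, and its onset bias can be made arbitrarily small.

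## I. Introduction

Two effects underlie most proposals for controlling heat flow [1]. Thermal rectification is a change in the magnitude of the current when the bath temperatures are exchanged. Negative differential thermal conductance (NDTC) is a decrease of the current with increasing bias. Both are usually obtained from anharmonic forces in the conductor [2,3], and both are absent in a classical harmonic chain with linear baths [4].

The nonlinearity can instead be placed in the contacts. Segal found both effects in a master-equation treatment of a nonlinearly coupled molecular mode [5]. Simón *et al.* obtained rectification from temperature-dependent friction coefficients [6]. Recently, Krekels *et al.* obtained NDTC from a particle bath whose effective friction, computed for weak coupling and a fast bath, decreases with temperature [7].

The closest work is that of Ming, Li and Ding [8], who coupled the ends of a harmonic chain to the baths through quadratic functions of the displacement. They derived an approximate current for weak linear and weak nonlinear coupling, and their simulations gave rectification ratios of order one. Their formula predicts NDTC only when the bias exceeds half the hot temperature. For strong linear coupling they had no analytical result and found no NDTC.

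Strong friction is well understood for linear baths, where the current decays as the inverse of the friction [4,9]. For position-dependent friction, the standard overdamped limit assumes a positive lower bound [10]. The friction in Ref. [8] violates this assumption, because it vanishes at one displacement. Friction vanishing on a whole region was studied in Ref. [11], for particle motion rather than heat transport.

Here we show that this single zero controls the current at strong damping. We take one contact to be nonlinear, as in Figs. 1, 4 and 5 of Ref. [8]. Our main result, Theorem 2, gives the asymptotic current with its exact amplitude and an error bound. It assumes neither weak nonlinearity nor small bias. It implies unbounded rectification and NDTC at arbitrarily small bias. Together with the weak-damping limit, Theorem 1, it determines exactly when the two limits rectify in opposite directions. The tools are standard: Lyapunov functions, the entropy production inequality [12] and Stein's method [13]. To our knowledge, the strong-damping law is new.

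Section II sets up the model and the steady-state estimates. Section III derives the currents and their consequences, and Sec. IV discusses their range of validity. The appendices contain the remaining proofs.

## II. Model and methods

### A. Model

The chain has $N\ge2$ unit masses, unit springs and fixed ends $x_0=x_{N+1}=0$. We set $k_B=1$ and take $T_L,T_R>0$. In the notation of Ref. [8], the coupling functions are $g(x_1)=k_Lx_1+\mu_Lx_1^2/2$ and $f(x_N)=k_Rx_N$, with $\mu_L,k_R\ne0$. The damping constants are $\gamma_L,\gamma_R>0$. Define

$$
\Lambda=\gamma_L\mu_L^2,\quad \lambda=\gamma_Rk_R^2,\quad a=-\frac{k_L}{\mu_L},\quad \alpha=1+\frac1N,\quad E=\frac{\alpha a^2}{2}.
$$

Write $x=x_1$, $v=v_1$ and $X=x-a$. The left friction is $\gamma=\gamma_Lg'(x)^2=\Lambda X^2$. The equations of motion are $dx_l=v_l\,dt$ and

$$
\begin{aligned}
dv_l={}&(x_{l-1}-2x_l+x_{l+1})\,dt+\delta_{l1}\big(-\gamma v\,dt+\sqrt{2\Lambda T_L}\,X\,dW_L\big)\\
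&+\delta_{lN}\big(-\lambda v_N\,dt+\sqrt{2\lambda T_R}\,dW_R\big),
\end{aligned}\tag{1}
$$

with independent Wiener processes $W_L,W_R$. We vary $\Lambda$ through $\gamma_L$ and keep everything else fixed. Positive constants $c,C$ may depend on the fixed parameters, but not on $\Lambda$ unless stated. In proofs we write $T=T_L$.

It is convenient to collect particles $2,\dots,N$ into one vector. Let $\Phi'$ be the tridiagonal matrix $(-1,2,-1)$ on these sites, and let $e_l$ be the coordinate vectors. Put $y_l=x_l-a(N+1-l)/N$ and

$$
u=\begin{pmatrix}\Phi'^{1/2}y\\ (v_l)_{l\ge2}\end{pmatrix},\quad
B=\begin{pmatrix}0&-\Phi'^{1/2}\\ \Phi'^{1/2}&\lambda e_Ne_N^{\mathsf T}\end{pmatrix},\quad
b=\begin{pmatrix}\Phi'^{-1/2}e_2\\0\end{pmatrix},\quad
e=\begin{pmatrix}0\\e_N\end{pmatrix}.
$$

Then $du=B(Xb-u)\,dt+\sqrt{2\lambda T_R}\,e\,dW_R$ and $|b|^2=2-\alpha$. The spring force on the first particle is

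$$F=x_2-2x_1=b\cdot u-2X-\alpha a .$$

The generator is

$$
\mathcal L=v\partial_x+F\partial_v+\gamma(T\partial_v^2-v\partial_v)+X(Bb)\cdot\nabla_u+\mathcal L_R,\tag{2}
$$

where $\mathcal L_R=-(Bu)\cdot\nabla_u+\lambda T_R(e\cdot\nabla_u)^2$.

We have $B+B^{\mathsf T}=2\lambda ee^{\mathsf T}$, and no eigenvector of $\Phi'$ vanishes at site $N$. Hence all eigenvalues of $B$ have positive real part, and the invariant law of $\mathcal L_R$ is the centered Gaussian with covariance $T_RI$. We denote its averages by an overbar. For every polynomial $Q(u)$, the function $\Psi=-\int_0^\infty e^{t\mathcal L_R}(Q-\bar Q)\,dt$ is a polynomial solving $\mathcal L_R\Psi=Q-\bar Q$.

With $\ell=(B^{\mathsf T})^{-1}b$, Eq. (2) gives

$$\mathcal L(v+\ell\cdot u)=-\alpha x-\gamma v. \tag{3}$$

Let $\langle\cdot\rangle$ and $\Pr$ denote steady-state averages and probabilities, and let $\|\cdot\|_p$ be the corresponding $L^p$ norm. The following lemma is proved in Appendix A.

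**Lemma 1.**

(i) Equation (1) has a unique invariant probability measure. It has a smooth density $P$ and finite moments of all orders.

(ii) For $\Lambda\ge1$ and every $p\ge1$, we have $\|x\|_p+\|u\|_p\le C_p$ and $\langle|v|^p\rangle\le C_p\Lambda$.

(iii) Each moment stays bounded as $\Lambda\to0$.

Thus $\langle\mathcal L\psi\rangle=0$ for smooth $\psi$ whose derivatives up to second order grow at most polynomially. Taking $\psi=\psi(x)$ shows that

$$\langle v\,h(x)\rangle=0 \tag{4}$$

for such functions $h$. Taking $\psi=v^2/2$ then gives the heat current from the left bath:

$$J=\langle\gamma(T_L-v^2)\rangle=-\langle v\,b\cdot u\rangle. \tag{5}$$

The next lemma, proved in Appendix B, is the entropy production inequality.

**Lemma 2.** The quantity $D=\int\gamma\,(T\partial_vP+vP)^2/(TP)$ satisfies $D\le J(1/T_R-1/T_L)$.

### B. Estimates at strong damping

Let $\Lambda\ge1$, and set

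$$\varepsilon=\Lambda^{-1/4},\qquad r=\varepsilon^{7/6},\qquad \omega=(1+D/\varepsilon^3)^{1/2}.$$

We will show at the end that $\omega$ is bounded. The notation $Y\lesssim Z$ means that $|Y|\le C_\eta\Lambda^\eta Z$ for every $\eta>0$. We use three elementary estimates.

First, Lemma 1(ii) gives $\langle|R|\rangle\le C\Lambda$ for every fixed polynomial $R(x,v,u)$. Applying this to high powers of $R$, and splitting at $|R|=\Lambda^\eta$, gives

$$\|R\|_p\lesssim1,\qquad \langle n|R|\rangle\lesssim\langle n\rangle+\Lambda^{-2}\quad\text{if }0\le n\le C. \tag{6}$$

Second, integration by parts in $v$ gives $\langle vq-T\partial_vq\rangle=\int q\,(vP+T\partial_vP)$. Since $D/\Lambda\le\omega^2r^6$, the Cauchy–Schwarz inequality yields

$$|\langle vq-T\partial_vq\rangle|\le C\omega r^3\,\langle q^2/X^2\rangle^{1/2}. \tag{7}$$

Here $q$ is $C^1$ in $v$, and $q$ and $\partial_vq$ are polynomially bounded.

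Third, let $n(x)\ge0$ be smooth with compact support, and put $n_1(x)=\int_{-\infty}^xn$. The test function $vn_1$ and Eq. (4) give

$$\langle v^2n\rangle=-\langle Fn_1\rangle\le C\int n\,dx. \tag{8}$$

The resulting inequality extends to all measurable $n\ge0$.

Let $\rho(x)=(\alpha/2\pi T)^{1/2}e^{-\alpha x^2/2T}$. The next lemma shows that the steady state is close to local equilibrium even in a thin layer around the zero of the friction.

**Lemma 3.** Let $Q(u)$ and $R(v,u)$ be fixed polynomials.

(a) For smooth $n(x)$ with $|Xn|\le C$,
$$\langle n(Q-\bar Q)\rangle\lesssim\omega r^3\sup|n'/X|+\langle|Xn|\rangle+\Lambda^{-2}.$$

(b) $\Pr(|X|\le r)\lesssim\omega r$.

(c) For bounded $n(x)$, $\ \langle n\,(vR-T\partial_vR)\rangle\lesssim\omega r\sup|n|$.

(d) For bounded $h(x)$, $\ \langle h\rangle-\int h\rho\,dx\lesssim\omega r\sup|h|$.

*Proof.* (a) With $\mathcal L_R\Psi=Q-\bar Q$, the test function $n\Psi$ gives

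$$\langle n(Q-\bar Q)\rangle=-\langle vn'\Psi\rangle-\langle Xn\,(Bb)\cdot\nabla\Psi\rangle .$$

Apply Eq. (7) with $q=n'\Psi$ to the first term, and Eq. (6) to the second.

(b) The left bath hardly acts near $X=0$, so we must exclude an accumulation of slow particles there. We proceed in three steps.

*Step 1: away from the zero.* Let $n$ be the indicator of $r^2\le|X|\le t$. Equation (7) with $q=vn$, followed by Eq. (8), gives

$$|\langle(v^2-T)n\rangle|\le C\omega r^3\Big(\int nX^{-2}dx\Big)^{1/2}\le C\omega r^2 .$$

Using Eq. (8) again for $\langle v^2n\rangle$, we get

$$\Pr(r^2\le|X|\le t)\le C\omega t\qquad(t\ge r^2). \tag{9}$$

*Step 2: the spring force near the zero.* Fix a smooth function $\theta$ with $0\le\theta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\theta_1(x)=\theta(X/r^2)$ and $\chi(v)=v/(1+v^2/r)$. Then

$$|\chi|\le|v|,\qquad|v\chi|\le r,\qquad|\chi'|\le1,\qquad|1-\chi'|\le3v^2/r .$$

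The force $F$ depends only on positions, and $\mathcal LF=v_2-2v$. The test function $\theta_1\chi F$ therefore gives

$$
\langle\theta_1F^2\rangle=\langle\theta_1(1-\chi')F^2\rangle-\langle\theta_1'v\chi F\rangle-\langle\theta_1\chi\,\mathcal LF\rangle+\langle\gamma\theta_1F(v\chi'-T\chi'')\rangle .
$$

The four terms on the right are bounded as follows.

- The first is $\lesssim r^{-1}\langle\theta_1v^2\rangle+\Lambda^{-2}\le Cr$, by Eqs. (6) and (8).
- The second is $\lesssim r\cdot r^{-2}\cdot\omega r^2=\omega r$, by Eqs. (6) and (9).
- The third is at most $\langle\theta_1v^2\rangle^{1/2}\|\mathcal LF\|_2\lesssim r$ in modulus.
- The fourth is at most $C\omega r^3\Lambda r^2\le C\omega r$ in modulus, by Eq. (7) with $q=\gamma\theta_1F\chi'$ and $\Lambda r^4\le1$.

Hence $\langle\theta_1F^2\rangle\lesssim\omega r$.

*Step 3: removing the weight $F^2$.* Put $\theta_2(x)=\theta(X/r)$ and $Q=(b\cdot u-\alpha a)^2=(F+2X)^2$. Steps 1 and 2, with Eq. (6), give $\langle\theta_2Q\rangle\lesssim\omega r$. Since $\sup|\theta_2'/X|\le Cr^{-2}$ and $|X\theta_2|\le2r$, part (a) gives $\langle\theta_2(Q-\bar Q)\rangle\lesssim\omega r$. Finally, $\bar Q\ge T_R|b|^2>0$, so $\langle\theta_2\rangle\lesssim\omega r$.

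(c) On $|X|\le r$, use (b) and Eq. (6). On $|X|>r$, Eq. (7) with $q=nR\,\mathbf 1_{|X|>r}$ gives a contribution $\lesssim\omega r^2\sup|n|$.

(d) By duality it suffices to take $h$ smooth with compact support. Stein's equation

$$TS'-\alpha xS=h-\int h\rho\,dx$$

has a bounded smooth solution with $\sup|S'|\le4\sup|h|/T$ (Ref. [13], Lemma 2.4, after rescaling). Put $R=v+\ell\cdot u$. The test function $SR$, with Eqs. (3) and (4), gives $\langle S'vR\rangle=\alpha\langle xS\rangle$. Therefore

$$\langle h\rangle-\int h\rho\,dx=-\langle S'(vR-T\partial_vR)\rangle ,$$

and (c) applies. ∎

## III. Analytical results

### A. Weak damping constant

**Theorem 1.** As $\Lambda\to0$,

$$J=\frac{\Lambda}{\alpha}(2E+T_R)(T_L-T_R)+O(\Lambda^2). \tag{10}$$

*Proof.* Write $\mathcal L=\mathcal L_0+\Lambda X^2(T\partial_v^2-v\partial_v)$. The operator $\mathcal L_0$ generates a stable linear process whose invariant law is the Gibbs measure at $T_R$. The Gibbs mean of $X^2(T-v^2)$ is $j_0=(a^2+T_R/\alpha)(T-T_R)$. As in Sec. II A, there is a polynomial $\Psi$ with $\mathcal L_0\Psi=X^2(T-v^2)-j_0$. Hence

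$$J/\Lambda-j_0=-\Lambda\langle X^2(T\partial_v^2-v\partial_v)\Psi\rangle ,$$

which is $O(\Lambda)$ by Lemma 1(iii). ∎

The conductance in Eq. (10) is $\gamma_L(k_L^2+\mu_L^2T_R/\alpha)$. This agrees with the left-bath current of Ref. [8]. Their final formula averages it with an uncorrected right-bath current, and so gives only half of the $\mu_L^2$ term in this limit.

### B. Strong damping constant

A scaling argument indicates what to expect. An overdamped particle crosses a layer of width $w$ around $x=a$ in a time of order $\Lambda w^4$. It can follow the vibrations of the chain when $w\sim\varepsilon$. This layer has probability of order $\varepsilon\rho(a)$ and mobility of order $\varepsilon^2$. It should therefore carry a current of order $\varepsilon^3\rho(a)$, which exceeds $1/\Lambda=\varepsilon^4$.

To state the exact result, define for $s>0$

$$G_2(s)=\frac1{2+s^2+\lambda s},\qquad G_{N+1}(s)=\frac1{2+s^2-G_N(s)},$$

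$$A_N=\frac{\Gamma(1/4)^2}{2(2\pi)^{3/2}}\sqrt\alpha\int_0^\infty s^{-3/4}G_N(s)\,ds. \tag{11}$$

**Theorem 2.** Fix $N\ge2$, $a\in\mathbb R$ and $\lambda,T_L,T_R>0$. For every $\eta>0$, as $\Lambda\to\infty$,

$$
J=A_N\,\frac{e^{-E/T_L}}{(\Lambda T_L)^{3/4}}\,(T_L-T_R)+O(\Lambda^{-19/24+\eta}). \tag{12}
$$

For all $N\ge3$ and all $\lambda>0$ one has $0.9<A_N<2$. Moreover,

$$\lim_{N\to\infty}A_N=\frac{2\,\Gamma(1/4)^2\,\Gamma(7/8)\,\Gamma(5/4)}{(2\pi)^{3/2}\,\Gamma(17/8)}\approx1.56 .$$

*Proof.* We construct a test function adapted to the layer, and then evaluate the resulting identity with Lemma 3.

*The layer profile.* Let $\Omega=\frac12(B^{\mathsf T}/T)^{1/2}$, using the principal root. Its eigenvalues have positive real part, so $\|e^{-\tau\Omega}\|\le Ce^{-c\tau}$ for $\tau\ge0$. Define the vector

$$M(s)=\int_0^1(1-t^2)^{-3/4}\,\Omega\,e^{-ts^2\Omega}\,b\,dt .$$

This form is suggested by Mehler's formula for the harmonic oscillator. Differentiating under the integral gives

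$$
s^2M-(4\Omega^2)^{-1}M''=-\int_0^1\frac{d}{dt}\Big[(1-t^2)^{1/4}e^{-ts^2\Omega}\Big]b\,dt=b. \tag{13}
$$

The exponential bound gives $|M|\le C/(1+s^2)$ and $|M'|\le C|s|/(1+s^2)^2$.

Set $m(x)=\varepsilon^2M(X/\varepsilon)$ and $\phi=T(B^{\mathsf T})^{-1}m'$. Since $(4\Omega^2)^{-1}=T(B^{\mathsf T})^{-1}$, Eq. (13) becomes

$$\phi'=\gamma m-b .$$

The bounds on $M$ become

$$|m|+|Xm'|\le\frac{C\varepsilon^4}{\varepsilon^2+X^2},\qquad |m'|\le C|X|. \tag{14}$$

*An exact identity for the current.* Equation (2), with $\phi'=\gamma m-b$ and $B^{\mathsf T}\phi=Tm'$, gives

$$
\begin{aligned}
\mathcal L[(\phi+vm)\cdot u]={}&-v\,b\cdot u+(v^2-T)\,m'\cdot u+F\,m\cdot u\\
&+TX\,m'\cdot b-v\,m\cdot Bu+vX\,m\cdot Bb .
\end{aligned}
$$

The last term has zero mean by Eq. (4). With Eq. (5) we obtain

$$
J=-T\langle Xm'\cdot b\rangle-\langle F\,m\cdot u\rangle+\langle v\,m\cdot Bu\rangle-\langle(v^2-T)\,m'\cdot u\rangle. \tag{15}
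$$

*Evaluation.* The fourth term is $\lesssim\omega r^3$, by Eq. (7) with $q=v\,m'\cdot u$ and Eq. (14). The third is $\lesssim\omega r\varepsilon^2$, by Lemma 3(c) applied to each component of $m$.

For the second term, write

$$F\,m\cdot u=\sum_im_iQ_i-2X\,m\cdot u,\qquad Q_i=(b\cdot u-\alpha a)u_i .$$

Here $\bar Q_i=T_Rb_i$. Equation (14) and Lemma 3(d) give $\langle|Xm|\rangle\lesssim\varepsilon^4+\omega r\varepsilon^3$, with a logarithm absorbed in $\lesssim$. Lemma 3(a) and Eq. (6) then yield

$$\langle F\,m\cdot u\rangle-T_R\langle m\cdot b\rangle\lesssim\omega r^3+\varepsilon^4+\omega r\varepsilon^3 .$$

It remains to average the functions $h=m\cdot b$ and $h=-Xm'\cdot b$. By integration by parts, both have the same integral:

$$\int h\,dx=\varepsilon^3I,\qquad I=\int_{-\infty}^\infty b\cdot M(s)\,ds .$$

Lemma 3(d), Eq. (14) and $|\rho(x)-\rho(a)|\le C\min(1,|X|)$ give, for both functions,

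$$\langle h\rangle-\varepsilon^3I\rho(a)\lesssim\omega r\varepsilon^2+\varepsilon^4 .$$

Every error above is $\lesssim\omega r\varepsilon^2=\omega\varepsilon^{19/6}$. Thus

$$J-\varepsilon^3I\rho(a)(T-T_R)\lesssim\omega\,\varepsilon^{19/6}. \tag{16}$$

*Closing the estimate.* Taking $\eta=1/24$ in the meaning of $\lesssim$, Eq. (16) gives $|J|\le C\varepsilon^3(1+\omega)$. Lemma 2 then implies

$$\omega^2\le1+C|J|/\varepsilon^3\le C(1+\omega).$$

So $\omega\le C$, and the error in Eq. (16) is $O(\Lambda^{-19/24+\eta})$ for every $\eta>0$. Appendix C shows that $I\rho(a)=A_NT^{-3/4}e^{-E/T}$ and proves the statements about $A_N$. ∎

### C. Thermal rectification and negative differential thermal conductance

Fix $T_h>T_c>0$. Let $J_+$ be the current for $(T_L,T_R)=(T_h,T_c)$, and let $J_-$ be its magnitude after the temperatures are exchanged. The amplitude $A_N$ does not depend on temperature, so Theorems 1 and 2 give the following.

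**Corollary 1.** For every $N\ge2$ and $\lambda>0$,

$$
\lim_{\Lambda\to0}\frac{J_+}{J_-}=\frac{2E+T_c}{2E+T_h},\qquad
\lim_{\Lambda\to\infty}\frac{J_+}{J_-}=\Big(\frac{T_c}{T_h}\Big)^{3/4}\exp\Big[E\Big(\frac1{T_c}-\frac1{T_h}\Big)\Big]. \tag{17}
$$

The first limit lies in $[T_c/T_h,1)$. The second grows without bound with $E=\alpha k_L^2/2\mu_L^2$. Any prescribed ratio is therefore exceeded by choosing first $|k_L/\mu_L|$ and then $\gamma_L$ large enough. For example, take $N=24$, $T_h=2$ and $T_c=1$ as in Ref. [8]. With $|k_L/\mu_L|=5$, the second limit is about $400$.

Reference [8] observed numerically that stronger coupling can reverse the preferred direction. By Eq. (17), the two limits have opposite preferred directions if and only if

$$E>\frac34\,\frac{T_hT_c}{T_h-T_c}\ln\frac{T_h}{T_c}.$$

To obtain NDTC, hold the linear bath at $T_R=T_s$ and cool the nonlinear bath.

**Corollary 2.** Let $k_L\ne0$, and let $T_*\in(0,T_s)$ be the positive root of

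$$T^2+(3T_s+4E)T-4ET_s=0 .$$

If $0<T_1<T_2\le T_*$, then for all sufficiently large $\Lambda$ the current is smaller in magnitude at $T_L=T_1$ than at $T_L=T_2$. For $E>3T_s/4$, the onset bias satisfies

$$T_s-T_*\le\frac{T_s^2}{E-3T_s/4}. \tag{18}$$

*Proof.* By Theorem 2, $\Lambda^{3/4}|J|$ converges to $A_Nj(T_L)$, where $j(T)=(T_s-T)T^{-3/4}e^{-E/T}$. We have

$$\frac{j'}{j}=\frac E{T^2}-\frac3{4T}-\frac1{T_s-T}=\frac{4ET_s-(3T_s+4E)T-T^2}{4T^2(T_s-T)} .$$

Hence $j$ increases strictly on $(0,T_*]$. At $T_*$ the same formula gives $T_s-T_*=T_*^2/(E-3T_*/4)$, which implies Eq. (18). ∎

Thus NDTC occurs at strong damping for every $k_L\neq0$, and its onset bias tends to zero as $E\to\infty$. Since $j(T)\to0$ as $T\to0$, the current can also fall by an arbitrarily large factor beyond its maximum.

By comparison, Eq. (10) gives NDTC on cooling the linear bath, with $T_L=T_s$ fixed, only beyond the bias $T_s/2+E$. At strong damping, raising the hot temperature increases the leading current in Eq. (12), whichever bath is hot. Heating one bath was the protocol tried without success at strong coupling in Ref. [8].

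## IV. Conclusion and discussion

We have obtained the heat current of a harmonic chain with one quadratic contact in both damping limits. At strong damping, heat passes mainly while the end particle is near the zero of its friction. The width of this region produces the exponent $3/4$. The probability of visiting it produces the Arrhenius factor, which depends only on the temperature of the nonlinear bath. This asymmetry yields unbounded rectification and NDTC at arbitrarily small bias, using the same quadratic coupling as Ref. [8].

The results have three limitations.

- The limit $\Lambda\to\infty$ is taken at fixed $N$. The amplitude and the ratio have nonzero limits as $N\to\infty$, but we have not proved that the error is uniform in $N$.
- The second contact is linear. Two nonlinear contacts are not covered.
- Large ratios come with small currents, and the damping needed for Eq. (12) to be accurate may be very large when $E/T_L$ is large. We do not claim that the error exponent is optimal. The simulations of Ref. [8] use moderate damping and do not test this limit.

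## Appendix A: Proof of Lemma 1

Put $\Pi=v+\ell\cdot u+\Lambda X^3/3$ and $U=Xv+\Lambda X^4/4$. Equations (2) and (3) give

$$\mathcal L\Pi=-\alpha x,\qquad\mathcal LU=v^2+XF .$$

**(i)** In this part the constants may depend on $\Lambda$. Since $-B$ is stable, there is a positive definite quadratic form $Q_0(u)$ with $\mathcal LQ_0\le-|u|^2+C(1+X^2)$. Let

$$V=\Pi^2+v^2-U+KQ_0+K' .$$

Then

$$
\mathcal LV\le-\tfrac23\alpha\Lambda xX^3-v^2-K|u|^2+C|v||u|+C(1+|X|)(|v|+|u|)+C_K(1+X^2).
$$

Choose $K$ and then $K'$ large. Then $V$ is comparable to $1+X^6+v^2+|u|^2$, and $\mathcal LV\le C-c(X^4+v^2+|u|^2)$. The quadratic variation rate of $V$ is at most $C(1+X^2)V$. Hence, for every $j\ge1$,

$$\mathcal LV^j\le C_j-c_jV^{j-1/3}.$$

The Lyapunov criterion [14] gives nonexplosion, existence of an invariant probability measure, and finiteness of all its moments.

For smoothness and uniqueness we use the standard argument for chains [12]. Successive brackets of $\partial_{v_N}$ with the drift generate $\partial_{x_N},\partial_{v_{N-1}},\dots,\partial_{v_1},\partial_{x_1}$, so Hörmander's condition holds. The right noise alone also controls the system. Indeed, with the left noise set to zero, any smooth path $x_1(t)$ determines $x_2,\dots,x_N$ and the right control through Eq. (1). The state corresponds bijectively to the derivatives of $x_1$ of orders $0,\dots,2N-1$, which can be prescribed at both endpoints. Hypoellipticity and controllability give a smooth density and uniqueness.

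**(ii)** Let $\xi_p=1+\|x\|_p$. Duhamel's formula for the stationary process $u$, with the exponential decay of $e^{-tB}$, gives $\|u\|_p+\|F\|_p\le C\xi_p$.

Let $p\ge4$ be even. The test function $v^p$ gives

$$\langle\gamma v^p\rangle=(p-1)T\langle\gamma v^{p-2}\rangle+\langle Fv^{p-1}\rangle .$$

By Young's inequality, $\langle\gamma v^p\rangle\le C\langle\gamma\rangle+2\langle|F||v|^{p-1}\rangle$. The test function $Xv^{p-1}$ gives

$$\langle v^p\rangle\le C\langle|XF|v^{p-2}\rangle+C\langle\gamma(v^p+X^p+1)\rangle .$$

Combining the two and using Young's inequality again, we get

$$\langle v^p\rangle\le C\Lambda\,\xi_{p+2}^{p+2}. \tag{A1}$$

Now write $3\Pi/\Lambda=X^3+Z$ with $Z=3(v+\ell\cdot u)/\Lambda$. Then $\langle Z^p\rangle\le C\xi_{p+2}^{p+2}$. The test function $\Pi^p$ gives

$$\langle x(X^3+Z)^{p-1}\rangle\le C\langle(1+X^2)(X^3+Z)^{p-2}\rangle .$$

Expand both sides and apply Young's inequality. Since $(3p-2)/3\le p$,

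$$\langle X^{3p-2}\rangle\le C(1+\langle Z^p\rangle)\le C\,\xi_{3p-2}^{\,p+2}.$$

Because $3p-2>p+2$, this bounds $\xi_{3p-2}$ uniformly in $\Lambda$. As $p$ is arbitrary, the bounds on $x$ and $u$ follow, and Eq. (A1) gives the bound on $v$.

**(iii)** Let $\Lambda\le1$, and let $\Phi$ be the force matrix of the whole chain. With $\mathbf x=(x_l)$ and $\mathbf v=(v_l)$, use the variables $\mathbf x$ and

$$\mathbf p=\mathbf v+\tfrac13\Lambda X^3e_1+\lambda x_Ne_N .$$

The drift of $\mathbf p$ is $-\Phi\mathbf x$, and the drift of $\mathbf x$ is $\mathbf p-\lambda x_Ne_N-\frac13\Lambda X^3e_1$. Put

$$\mathcal H=\tfrac12\big(|\mathbf x|^2+\mathbf p\cdot\Phi^{-1}\mathbf p\big),\qquad\mathcal E=\Lambda X^4+x_N^2 .$$

Then

$$\mathcal L\mathcal H=-\tfrac13\Lambda xX^3-\lambda x_N^2+(T\Lambda X^2+\lambda T_R)/\alpha\le C-c\,\mathcal E .$$

The linear part of the drift is stable. Choose a positive definite quadratic form $Q_1$ whose derivative along it is $-\mathcal H$, and put $\sigma=(1+\Lambda\mathcal H)^{-1}$. Both $\Lambda\sigma^2Q_1$ and the Hessian of $\sigma Q_1$ are uniformly bounded. Therefore

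$$
\mathcal L(\sigma Q_1)\le-\sigma\mathcal H+C\sigma\Lambda|X|^3\mathcal H^{1/2}+C(\mathcal E+1)\le-\tfrac12\sigma\mathcal H+C(\mathcal E+1).
$$

The last step uses Young's inequality and $\Lambda\sigma^4\mathcal H^2\le\sigma\mathcal H$.

For large $K$, the function $V=1+K\mathcal H+\sigma Q_1$ satisfies $\mathcal LV\le C-\mathcal E-\frac12\sigma\mathcal H$. Its quadratic variation rate is at most $C(1+\Lambda X^2)V$. Hence

$$\mathcal LV^j\le jV^{j-1}\big(C_j-\tfrac14\min(\mathcal H,1/\Lambda)\big).$$

For small $\Lambda$, the bracket is at most $-1$ wherever $\mathcal H\ge4(C_j+1)$. Taking the steady-state average bounds $\langle V^{j-1}\rangle$ uniformly, and hence the moments of $\mathbf x$, $\mathbf p$ and $\mathbf v$. ∎

## Appendix B: Proof of Lemma 2

Let $i\in\{1,N\}$ label the contacts, with friction $\gamma_i\in\{\gamma,\lambda\}$, temperature $\Theta_i\in\{T_L,T_R\}$ and $\partial_i=\partial_{v_i}$. Choose a smooth $h$ with $h(0)=h'(0)=0$ and $0\le h''(s)\le1/s$, where $h''$ has compact support in $(0,\infty)$. Then $0\le h(s)\le C_hs$ and $0\le sh'(s)-h(s)\le s$.

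Since $\mathcal L^\dagger P=0$, the chain rule gives

$$\mathcal L^\dagger h(P)=\sum_i\gamma_i\big[\Theta_ih''(P)(\partial_iP)^2+h(P)-Ph'(P)\big].$$

Integrate against smooth cutoffs increasing to $1$. The left side tends to zero because $P$ has all moments. Letting $h''$ increase to $1/s$ gives

$$\sum_i\Theta_i\int\gamma_i\frac{(\partial_iP)^2}{P}\le\sum_i\langle\gamma_i\rangle .$$

Expanding the squares and integrating the cross terms by parts, we obtain

$$
\sum_i\int\frac{\gamma_i(\Theta_i\partial_iP+v_iP)^2}{\Theta_iP}\le\sum_i\frac{\langle\gamma_i(v_i^2-\Theta_i)\rangle}{\Theta_i}=J\Big(\frac1{T_R}-\frac1{T_L}\Big).
$$

The last equality uses the energy balance $\lambda\langle v_N^2-T_R\rangle=J$. The term $i=1$ on the left is $D$, and the other term is nonnegative. ∎

## Appendix C: The amplitude

Gaussian integration in $s$ gives

$$
I=\sqrt\pi\;b\cdot\Omega^{1/2}b\int_0^1t^{-1/2}(1-t^2)^{-3/4}dt=\frac{\Gamma(1/4)^2}{2\sqrt2}\,T^{-1/4}\;b\cdot B^{1/4}b .
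$$

For a matrix with spectrum in the open right half-plane, Balakrishnan's formula [15] reads

$$B^{1/4}=\frac1{\sqrt2\,\pi}\int_0^\infty s^{-3/4}B(s+B)^{-1}ds .$$

Block inversion of $s+B$ gives

$$b\cdot B(s+B)^{-1}b=e_2\cdot(\Phi'+s^2+\lambda s\,e_Ne_N^{\mathsf T})^{-1}e_2=G_N(s),$$

where the last equality is the continued fraction for a tridiagonal inverse. Multiplying by $\rho(a)=(\alpha/2\pi T)^{1/2}e^{-E/T}$ proves $I\rho(a)=A_NT^{-3/4}e^{-E/T}$.

By induction, $0<G_N\le(1+s^2)^{-1}$, and $G_N\ge(2+s^2)^{-1}$ for $N\ge3$. The corresponding integrals in Eq. (11) equal $\pi/[2\sin(\pi/8)]$ and $2^{-7/8}$ times this value. With $1<\alpha\le4/3$, they give $0.9<A_N<2$.

For $s>0$, the recursion is a contraction on $[0,(1+s^2)^{-1}]$. Its fixed point $z$ satisfies $s=(1-z)/\sqrt z$. Dominated convergence and integration by parts give

$$
\lim_{N\to\infty}\int_0^\infty s^{-3/4}G_N\,ds=4\int_0^1z^{-1/8}(1-z)^{1/4}dz=\frac{4\,\Gamma(7/8)\Gamma(5/4)}{\Gamma(17/8)} .
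$$

This is the limit stated in Theorem 2. ∎
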